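\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ran}{\mathcal{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\uda}{\overline{\dim}_{\,\theta}\,}
\newcommand{\lda}{\underline{\dim}_{\,\theta}\,}
\newcommand{\dimh}{\dim_{\rm H}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\title[Attainable indices of L\'evy processes]{Attainable indices and intermediate dimensions of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gamma$ and $\gamma'$ be the Hausdorff and packing dimensions of the range
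of a L\'evy process in $\R^d$, and let $\beta\in[0,2]$ be its Blumenthal--Getoor
index. In 1996 Pruitt and Taylor left open the problem of determining the
possible triples $(\gamma,\gamma',\beta)$. We solve this problem in every
dimension: a triple occurs if and only if
$0\le\gamma\le\gamma'\le\min\{\beta,d\}$ and
$(2-\gamma)(\gamma'-\gamma)\ge(1-\gamma)(\beta-\gamma)$. More generally, we
characterize the pairs formed by $\beta$ and the upper intermediate dimension
function of the range. We also determine, up to subpolynomial factors, all
possible mean sojourn times in small balls.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a L\'evy process in $\R^d$ with L\'evy measure $\nu$, and let
$\Ran=X([0,1])$ be its range. Blumenthal and Getoor~\cite{BG} measured the
activity of the small jumps of $X$ by the index
\[
\beta=\inf\Bigl\{\alpha>0:\int_{|z|\le1}|z|^\alpha\,\nu(dz)<\infty\Bigr\}\in[0,2].
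\]
As is customary when $\beta$ is defined in this way, we assume that $X$ has no
Gaussian part, and no drift if it has bounded variation. The remaining
processes are treated in Remark~\ref{rmk all}. The size of $\Ran$ is governed
by the mean sojourn time $T(r)=\int_0^1\Prob(|X_t|\le r)\,dt$, through the
indices
\[
\gamma=\liminf_{r\to0}\frac{\log T(r)}{\log r}
\qquad\text{and}\qquad
\gamma'=\limsup_{r\to0}\frac{\log T(r)}{\log r}.
\]
Pruitt~\cite{Pruitt} proved that $\gamma$ is almost surely the Hausdorff
dimension of $\Ran$, and Taylor~\cite{Taylor} proved that $\gamma'$ is its
packing dimension. Formulas for these indices in terms of the characteristic
exponent were found in~\cite{KXZ,KX}, and the packing dimension of general
images was computed in~\cite{KSX}.

These formulas apply to one process at a time, and they do not say how the
three indices constrain each other. Pruitt and Taylor~\cite{PT96} proved that
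\begin{equation}\label{PT bound}
\beta/2\le\gamma'\le\min\{\beta,d\},
\end{equation}
and that every value of $\gamma'$ in this interval occurs. They left open the
problem of determining the set of attainable triples $(\gamma,\gamma',\beta)$.
To our knowledge it has remained open since.

We solve this problem for every $d$ (Corollary~\ref{triples}). A triple is
attained if and only if
\[
0\le\gamma\le\gamma'\le\min\{\beta,d\},\qquad \beta\le2,\qquad
(2-\gamma)(\gamma'-\gamma)\ge(1-\gamma)(\beta-\gamma).
\]
The last condition is automatic when $\gamma\ge1$. When $\gamma<1$ it reads
\begin{equation}\label{def kappa}
\gamma'\ \ge\ \kappa(\gamma,\beta):=\frac{\beta+\gamma-\beta\gamma}{2-\gamma}
=\frac\beta2+\frac{\gamma(2-\beta)}{2(2-\gamma)}.
\end{equation}
Thus the lower bound in \eqref{PT bound} can be attained only if $\gamma=0$ or
$\beta=2$. Another consequence is that, if the Hausdorff and packing dimensions
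of the range coincide and are less than $1$, then they are equal to $\beta$.

We deduce this from a finer result. The upper intermediate dimensions $\uda$,
$\theta\in[0,1]$, of Falconer, Fraser and Kempton~\cite{FFK} run from the
Hausdorff dimension to the upper box dimension. Banaji and Rutar~\cite{BR}
showed that, for subsets of $\R^D$, the functions obtained in this way form an
explicit class $\mathcal H_D$ (Definition~\ref{def H}). Put $D=\min\{d,2\}$.
Our main result, Theorem~\ref{main}, says that a function $h$ and a number
$\beta\in[0,2]$ arise as $\theta\mapsto\uda\Ran$ and the Blumenthal--Getoor
index of one L\'evy process in $\R^d$ if and only if $h\in\mathcal H_D$,
$h(1)\le\beta$ and, when $h(0)<1$,
\[
h(\theta)\ge\frac{\theta\kappa}{1-(1-\theta)\kappa}
\quad\text{for all }\theta\in(0,1],\qquad\text{where }\kappa=\kappa(h(0),\beta).
\]
We also describe all possible functions $T$ up to factors $r^{o(1)}$
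(Corollary~\ref{sojourn}).

The necessity of these conditions rests on two estimates. The first shows
that, up to a logarithm, $T(r)$ is determined by the volumes of the sublevel
sets of the modulus of the characteristic exponent. The second shows that many
small jumps force these sets into a thin slab. As a result, the mean sojourn
time in a ball decays at least linearly in the radius over a long range of
scales. For sufficiency we use processes whose jumps lie in nested dyadic
lattices, for which $\log T$ solves an explicit minimization problem. We
prescribe $\log T$ by joining mountains and valleys, as Banaji and
Rutar~\cite{BR} do for Moran sets, and we verify the result with the monotone
quotient of Angelini~\cite[Lemma 4.7]{Ang}. The new point in the construction
is to raise $\beta$ at the least possible cost in dimension. We do this with
bursts of very frequent small jumps, placed at the bottom of the valleys.

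Section~\ref{sec prelim} contains the definitions, and Section~\ref{sec levy}
collects the standard facts on L\'evy processes that we use. The results are in
Section~\ref{sec results}. Subsections~\ref{sub ramps}--\ref{sub necessary}
lead to the necessary conditions, Subsections~\ref{sub dyadic}
and~\ref{sub blocks} provide the pieces of the construction, and
Subsection~\ref{sub main} contains the main theorem and its corollaries.

\section{Preliminaries}\label{sec prelim}

We write $B(z,r)$ for the closed Euclidean ball, $|V|$ for the diameter of a
set $V$, and $\vol$ for Lebesgue measure. For $t\in\R$, we let
$t^+=\max\{t,0\}$ and we let $\|t\|$ be the distance from $t$ to $\mathbb Z$.
Logarithms are to base $2$. The positive constants $c$ and $C$ may depend on
$d$, on the process and on fixed exponents, but never on a scale. Throughout,
\[
D:=\min\{d,2\}.
\]

\begin{defi}[\cite{FFK}]
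Let $F\subset\R^d$ be bounded and let $\theta\in(0,1]$. For $s\ge0$ and
$\delta\in(0,1)$, let $S^s_{\delta,\theta}(F)$ be the infimum of
$\sum_i|V_i|^s$ over all covers $\{V_i\}$ of $F$ with
$\delta^{1/\theta}\le|V_i|\le\delta$. The \emph{upper} and \emph{lower
intermediate dimensions} of $F$ are
\begin{align*}
\uda F&=\inf\{s\ge0:\textstyle\limsup_{\delta\to0}S^s_{\delta,\theta}(F)=0\},\\
\lda F&=\inf\{s\ge0:\textstyle\liminf_{\delta\to0}S^s_{\delta,\theta}(F)=0\}.
\end{align*}
For $\theta=0$ both are defined to be the Hausdorff dimension $\dimh F$.
\end{defi}

For $\theta=1$ these are the upper and lower box dimensions. Both are
non-decreasing in $\theta$, and both are at least $\dimh F$.

\section{L\'evy processes and their indices}\label{sec levy}

Let $\Psi$ be the characteristic exponent of $X$, so that
$\E e^{i\langle\xi,X_t\rangle}=e^{-t\Psi(\xi)}$. It is continuous, and it
satisfies $\Psi(0)=0$, $|\Psi(-\xi)|=|\Psi(\xi)|$ and
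\begin{equation}\label{real part}
\operatorname{Re}\Psi(\xi)\ge\int\bigl(1-\cos\langle\xi,z\rangle\bigr)\,\nu(dz)\ge0 .
\end{equation}
Like every continuous negative definite function (see~\cite[\S7]{BF}), it also
satisfies
\begin{equation}\label{subadditive}
|\Psi(\xi+\eta)|^{1/2}\le|\Psi(\xi)|^{1/2}+|\Psi(\eta)|^{1/2},
\qquad |\Psi(\xi)|\le C(1+|\xi|^2).
\end{equation}
Under our convention on the Gaussian part and the drift, the
L\'evy--Khintchine formula gives (see~\cite{BG})
\begin{equation}\label{growth}
|\Psi(\xi)|\le C_\alpha(1+|\xi|^\alpha)\qquad\text{for every }\alpha>\beta .
\end{equation}
This is the only place where the convention is used.

For $q\ge1$ let $U_q(dz)=\int_0^\infty e^{-qt}\,\Prob(X_t\in dz)\,dt$. This
measure has total mass $1/q$ and Fourier transform $1/(q+\Psi)$, and
$U_q\le U_1$. Put $U(r)=U_1(B(0,r))$. The strong Markov property at the first
entrance into $B(z,r)$ gives
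\begin{equation}\label{translate}
U_1(B(z,r))\le U(2r)\qquad\text{for all }z\in\R^d.
\end{equation}
In the same way $\int_k^{k+1}\Prob(|X_t|\le r)\,dt\le T(2r)$ for all $k\ge0$,
and so
\begin{equation}\label{T and U}
c\,T(r)\le U(r)\le C\,T(2r).
\end{equation}

Finally, we record two other forms of the function $\kappa$ in
\eqref{def kappa}:
\begin{equation}\label{kappa forms}
\kappa(g,b)=g+\frac{(1-g)(b-g)}{2-g}=1-\frac{(1-g)(2-b)}{2-g}.
\end{equation}
In particular, $g<\kappa(g,b)<\min\{b,1\}$ whenever $0\le g<1$ and $g<b<2$.

\section{Attainable indices and dimension functions}\label{sec results}

\subsection{Classes of functions and ramps}\label{sub ramps}

\begin{defi}\label{def H}
We denote by $\mathcal H_D$ the set of non-decreasing functions
$h:[0,1]\to[0,D]$ for which
\[
Q_h(\theta):=\frac{h(\theta)}{\theta\,(D-h(\theta))}\in[0,\infty]
\]
is non-increasing on $(0,1]$. For $\kappa\in[0,1]$ and $\theta\in(0,1]$ we put
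\[
\varphi_\kappa(\theta):=\frac{\theta\kappa}{1-(1-\theta)\kappa}.
\]
\end{defi}

The two monotonicity conditions imply that every $h\in\mathcal H_D$ is
continuous on $(0,1]$. The function $\varphi_\kappa(\theta)$ is continuous in
$\kappa$, non-decreasing in $\theta$, and $\varphi_\kappa(1)=\kappa$.

The class $\mathcal H_D$ is the class $\mathcal H(0,D)$ of~\cite{BR}, where it
is defined by an inequality for a Dini derivative. The description by means of
$Q_h$ is taken from~\cite[Lemma 4.7]{Ang}. We only use
Definition~\ref{def H}.

For a function $u:[0,\infty)\to\R$ we define
\[
h_u(0):=\liminf_{x\to\infty}\frac{u(x)}x,\qquad
h_u(\theta):=\limsup_{x\to\infty}\ \inf_{y\in[x,x/\theta]}\frac{u(y)}y
\quad(0<\theta\le1).
\]
The function $h_u$ is non-decreasing, and it does not change if $o(x)$ is added
to $u$. We will estimate it by comparing $u$ with the following functions.

\begin{lem}\label{ramp}
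Let $0<v<L$, $\tau\in(0,1]$ and $x>0$, and define the \emph{ramp}
\[
\Lambda(y)=\Lambda_{L,v,\tau,x}(y):=\min\{vx-L(x-y),\ vy,\ vx/\tau\}.
\]
Then $\Lambda(y)=vy$ on $[x,x/\tau]$. The set $\{y>0:\Lambda(y)\ge wy\}$ is
empty if $w>v$. If $0<w\le v$, it is the interval $[z,z/\theta]$, where
$z=x(L-v)/(L-w)$ and $\theta$ is determined by
\begin{equation}\label{ramp relation}
\frac{w}{\theta(L-w)}=\frac{v}{\tau(L-v)}.
\end{equation}
When $L=\tau=1$, this relation says that $w=\varphi_v(\theta)$.
\end{lem}

\begin{proof}
The three terms of the minimum are at least $wy$ if and only if $y\ge z$,
$w\le v$ and $y\le vx/(w\tau)$, respectively. The rest is a direct computation.
\end{proof}

\subsection{Sojourn times and sublevel sets}\label{sub sojourn}

For $q\ge1$ and $0<r\le1$ let
\[
A(q):=\{\xi:|\Psi(\xi)|\le q\},\qquad
V(q,r):=r^d\vol\bigl(A(q)\cap B(0,1/r)\bigr),
\]
and
\[
W(r):=\sup_{q\ge1}\frac{V(q,r)}q\in(0,\infty).
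\]

\begin{lem}\label{doubling}
Let $0<r\le R\le1$.
\begin{enumerate}
\item[(a)] If $B$ is a ball of radius $1/(2R)$ and $q\ge1$, then
$\vol(A(q)\cap B)\le4qR^{-d}W(R)$.
\item[(b)] We have $c\,(r/R)^D\,W(R)\le W(r)\le C\,W(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\xi_0\in A(q)\cap B$, then \eqref{subadditive} shows that
$(A(q)\cap B)-\xi_0$ is contained in $A(4q)\cap B(0,1/R)$. This gives (a). The
upper bound in (b) follows from (a), because $B(0,1/r)$ is covered by
$C(R/r)^d$ balls of radius $1/(2R)$.

Clearly $V(q,r)\ge(r/R)^dV(q,R)$, which is the lower bound with exponent $d$.
Now let $k=\lfloor R/r\rfloor$. By \eqref{subadditive}, dilation by $k$ maps
$A(q)\cap B(0,1/R)$ into $A(k^2q)\cap B(0,1/r)$. Hence
$V(k^2q,r)\ge(kr/R)^dV(q,R)\ge2^{-d}V(q,R)$, and
$W(r)\ge2^{-d}k^{-2}W(R)$. This is the lower bound with exponent $2$.
\end{proof}

The formulas of~\cite{KXZ,KX} involve $\operatorname{Re}(1/(1+\Psi))$. The next
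estimate, proved by a smoothing argument in the style of Esseen~\cite{Esseen},
allows us to work with $|\Psi|$ alone.

\begin{prop}\label{fourier}
For $0<r\le1$,
\[
c\,W(r)\le U(r)\le C\log(2/r)\,W(r),
\]
and the same bounds hold for $T(r)$.
\end{prop}

\begin{proof}
Let $k_0\not\equiv0$ be a smooth, even, non-negative function supported in
$B(0,1/2)$, and let $k=k_0*k_0$. The function
\[
\phi(z)=\int k(\xi)e^{i\langle\xi,z\rangle}d\xi
=\Bigl(\int k_0(\xi)\cos\langle\xi,z\rangle\,d\xi\Bigr)^2
\]
is non-negative, and $\phi\ge c$ on $B(0,1)$. Since
$\operatorname{Re}\Psi\ge0$, we have $|1+\Psi|\ge\max\{1,|\Psi|\}$. Therefore
\[
U(r)\le C\int\phi(z/r)\,U_1(dz)=Cr^d\int\frac{k(r\xi)}{1+\Psi(\xi)}\,d\xi
\le Cr^d\int_{B(0,1/r)}\frac{d\xi}{\max\{1,|\Psi(\xi)|\}}.
\]
By \eqref{subadditive}, $|\Psi|\le2^J$ on $B(0,1/r)$ for an integer
$1\le J\le C\log(2/r)$. Splitting the last integral according to the dyadic
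size of $|\Psi|$, we get
$U(r)\le C\sum_{j=0}^J2^{-j}V(2^j,r)\le C\log(2/r)W(r)$.

For the lower bound let $\chi=1_{B(0,1/2)}*1_{B(0,1/2)}$. This function is
bounded and supported in $B(0,1)$. Moreover
$\chi(z)=\int k_1(\xi)e^{i\langle\xi,z\rangle}d\xi$, where $k_1\ge0$ is
integrable and $k_1\ge c$ on $B(0,1)$. For $q\ge1$ we have $|q+\Psi|\le2q$ on
$A(q)$, so
\[
\iint\chi\Bigl(\frac{z-z'}r\Bigr)U_q(dz)\,U_q(dz')
=r^d\int\frac{k_1(r\xi)}{|q+\Psi(\xi)|^2}\,d\xi\ge\frac{c\,V(q,r)}{q^2}.
\]
By \eqref{translate}, the left side is at most $CU(2r)/q$. Thus
$U(2r)\ge cW(r)$, and Lemma~\ref{doubling}(b) gives $U(r)\ge cW(r)$. The bounds
for $T$ follow from \eqref{T and U} and Lemma~\ref{doubling}(b).
\end{proof}

From now on we use the logarithmic scale, and we write
\[
u_X(x):=-\log W(2^{-x})\quad(x\ge0),\qquad h_X:=h_{u_X}.
\]
Lemma~\ref{doubling}(b) becomes
\begin{equation}\label{lipschitz}
-C\le u_X(y)-u_X(x)\le D(y-x)+C\qquad\text{for }0\le x\le y.
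\end{equation}
By Proposition~\ref{fourier}, $-\log T(2^{-x})=u_X(x)+O(\log x)$ as
$x\to\infty$. In particular,
\begin{equation}\label{endpoints}
h_X(0)=\gamma\qquad\text{and}\qquad h_X(1)=\gamma'.
\end{equation}

\subsection{The intermediate dimensions of the range}\label{sub range}

The following formula has the same form as that of Banaji and Rutar~\cite{BR}
for homogeneous Moran sets. The covering estimate in its proof goes back
to~\cite{PT69}.

\begin{prop}\label{range}
Almost surely, $\uda\Ran=h_X(\theta)$ and $\lda\Ran=\gamma$ for all
$\theta\in[0,1]$.
\end{prop}

\begin{proof}
Let $\mathcal D_n$ be the family of half-open dyadic cubes of side $2^{-n}$,
where $n$ is large, and put $w_n=W(2^{-n})$. For $I\in\mathcal D_n$, let
$\zeta_I$ be the first entrance time into the closure of $I$, and let $I^+$ be
the closed $2^{-n}$-neighbourhood of $I$. By the strong Markov property and
Proposition~\ref{fourier},
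\[
U_1(I^+)\ge\E\bigl[e^{-\zeta_I}\bigr]\,U(2^{-n})\ge c\,w_n\,\Prob(\zeta_I\le1).
\]
The sets $I^+$ have bounded overlap, so the expected number of cubes meeting
$\Ran$ is at most $C/w_n$. By Markov's inequality and the Borel--Cantelli
lemma, almost surely $\Ran$ meets at most $n^2/w_n$ cubes of $\mathcal D_n$ for
all large $n$.

Let $\mu(\cdot)=\vol\{t\in[0,1]:X_t\in\cdot\,\}$. By \eqref{translate},
Proposition~\ref{fourier} and Lemma~\ref{doubling}(b), there is a constant
$C_0$ such that $\E\mu(I-z)\le M_n:=C_0nw_n$ for all $I\in\mathcal D_n$ and
$z\in\R^d$. Ordering the $n$ time variables and using the Markov property, we
obtain $\E[\mu(I)^n]\le n!\,M_n^{n-1}\,\E\mu(I)$. Since $\sum_I\mu(I)=1$,
\[
\Prob\Bigl(\max_{I\in\mathcal D_n}\mu(I)\ge8nM_n\Bigr)
\le\frac{n!\,M_n^{n-1}}{(8nM_n)^n}\le\frac{8^{-n}}{M_n}\le C2^{-n},
\]
where we used $w_n\ge c4^{-n}$. So almost surely $\max_I\mu(I)\le Cn^2w_n$ for
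all large $n$.

In view of \eqref{lipschitz}, the following hold almost surely as $y\to\infty$.
\begin{enumerate}
\item[(R1)] $\Ran$ is covered by $2^{u_X(y)+o(y)}$ sets of diameter $2^{-y}$.
\item[(R2)] $\mu(\overline V)\le2^{-u_X(y)+o(y)}$, uniformly over all sets $V$
of diameter $2^{-y}$.
\end{enumerate}
Fix $\theta\in(0,1]$. With $\delta=2^{-x}$, the admissible diameters are the
numbers $2^{-y}$ with $y\in[x,x/\theta]$. If $s>s'>h_X(\theta)$, then for all
large $x$ there is such a $y$ with $u_X(y)\le s'y$. By (R1),
$S^s_{\delta,\theta}(\Ran)\to0$. If $0\le s<s'<h_X(\theta)$, then there are
arbitrarily large $x$ with $u_X(y)\ge s'y$ on $[x,x/\theta]$. For these $x$,
(R2) gives $\mu(\overline V)\le|V|^s$ for every admissible $V$, and so
$S^s_{\delta,\theta}(\Ran)\ge1$. This proves $\uda\Ran=h_X(\theta)$.

Finally, (R2) and the mass distribution principle give $\dimh\Ran\ge\gamma$,
while (R1) shows that the lower box dimension of $\Ran$ is at most $\gamma$.
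The remaining statements follow.
\end{proof}

\subsection{Necessary conditions}\label{sub necessary}

\begin{lem}\label{in class}
We have $h_X\in\mathcal H_D$ and $h_X(1)\le\beta$.
\end{lem}

\begin{proof}
Write $h=h_X$. By \eqref{lipschitz}, $0\le h\le D$. Suppose that
$Q_h(\theta)<Q_h(\tau)$ for some $0<\theta<\tau\le1$. Choose $0<v<h(\tau)$ with
$Q_h(\theta)<v/(\tau(D-v))$, and define $w\in(0,v)$ by \eqref{ramp relation}
with $L=D$. Then $w>h(\theta)$. There are arbitrarily large $x$ such that
$u_X(y)\ge vy$ on $[x,x/\tau]$. For these $x$, \eqref{lipschitz} gives
$u_X\ge\Lambda_{D,v,\tau,x}-C$ on $[0,\infty)$. Lemma~\ref{ramp} then yields
$h(\theta)\ge w$, a contradiction. Thus $h\in\mathcal H_D$.

If $\alpha>\beta$, then $B(0,1/r)\subset A(Cr^{-\alpha})$ by \eqref{growth}.
Hence $W(r)\ge cr^\alpha$, and $h(1)\le\alpha$.
\end{proof}

The next inequality is the source of the constraint \eqref{def kappa}. Let
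\[
\sigma^2(r):=\int_{|z|\le r}|z|^2\,\nu(dz).
\]

\begin{prop}\label{slab}
If $0<r\le R\le1$ and $\sigma^2(r)>0$, then
\[
\frac{W(r)}r\le C\Bigl(\frac{W(R)}R+\frac{R}{\sigma^2(r)}\Bigr).
\]
\end{prop}

\begin{proof}
Write $\sigma^2=\sigma^2(r)$. The non-negative quadratic form
$\xi\mapsto\int_{|z|\le r}\langle\xi,z\rangle^2\nu(dz)$ has trace $\sigma^2$.
It is therefore at least $\sigma^2\langle\xi,e\rangle^2/d$, where $e$ is a unit
eigenvector for its largest eigenvalue. Since $1-\cos t\ge t^2/3$ for
$|t|\le1$, it follows from \eqref{real part} that
$|\Psi(\xi)|\ge\sigma^2\langle\xi,e\rangle^2/(3d)$ on $B(0,1/r)$. Consequently,
for $q\ge1$,
\[
A(q)\cap B(0,1/r)\subset
\Sigma:=\bigl\{\xi\in B(0,1/r):|\langle\xi,e\rangle|\le\sqrt{3dq}/\sigma\bigr\}.
\]
If $q\le\sigma^2/R^2$, then $\Sigma$ is covered by $C(R/r)^{d-1}$ balls of
radius $1/(2R)$, and Lemma~\ref{doubling}(a) gives $V(q,r)/q\le C(r/R)W(R)$.
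If $q>\sigma^2/R^2$, then
\[
\frac{V(q,r)}q\le\frac{r^d\vol(\Sigma)}q\le\frac{Cr}{\sigma\sqrt q}\le\frac{CrR}{\sigma^2}.
\]
Taking the supremum over $q$ completes the proof.
\end{proof}

\begin{prop}\label{lower bound}
If $\gamma<1$, then $h_X(\theta)\ge\varphi_{\kappa(\gamma,\beta)}(\theta)$ for
all $\theta\in(0,1]$.
\end{prop}

\begin{proof}
By Lemma~\ref{in class}, $\gamma\le\beta$. If $\gamma=\beta$, then
$\kappa(\gamma,\beta)=\gamma$ and the claim is clear. Otherwise fix
$b\in(\gamma,\beta)$. Fix also $g\in(0,\gamma)$ if $\gamma>0$, and let $g=0$ if
$\gamma=0$. In both cases
\begin{equation}\label{floor}
u_X(y)\ge gy-C\qquad\text{for all }y\ge0.
\end{equation}
There are infinitely many integers $n\ge1$ with
$\sigma^2(2^{-n})\ge2^{-(2-b)n}$. Indeed, otherwise we would have, for
$b<\alpha<\beta$,
\[
\int_{|z|\le1}|z|^\alpha\,\nu(dz)\le C\sum_{n\ge0}2^{(2-\alpha)n}\sigma^2(2^{-n})<\infty .
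\]
Fix such an $n$, and put $a=(2-b)n/(2-g)\in(0,n)$ and $v=\kappa(g,b)\in(0,1)$.
By \eqref{kappa forms}, $(1-g)a=(1-v)n$.

Let $y\in[a,n]$, $r=2^{-y}$ and $R=2^{-a}$. Then
$\sigma^2(r)\ge\sigma^2(2^{-n})\ge R^{2-g}$, and $W(R)\le CR^g$ by
\eqref{floor}. Proposition~\ref{slab} gives $W(r)/r\le CR^{g-1}$, that is,
\[
u_X(y)\ge y-(1-g)a-C=vn-(n-y)-C .
\]
The same bound holds for $0\le y\le a$, by \eqref{floor} and because $g<1$. For
$y\ge n$, \eqref{lipschitz} now gives $u_X(y)\ge vn-C$. Thus
$u_X\ge\Lambda_{1,v,1,n}-C$ on $[0,\infty)$ for infinitely many $n$, with $C$
independent of $n$. By Lemma~\ref{ramp}, $h_X(\theta)\ge\varphi_v(\theta)$. It
remains to let $g\to\gamma$ and $b\to\beta$.
\end{proof}

\subsection{Dyadic processes}\label{sub dyadic}

We now turn to the construction, which takes place in $\R^D$. We call
$m:[0,\infty)\to[0,\infty)$ a \emph{rate function} if $m(0)=0$ and $m(y)-2y$ is
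non-increasing. A rate function may jump downwards. Given rate functions
$m_i$, $1\le i\le D$, the associated \emph{dyadic process} is the symmetric
L\'evy process in $\R^D$ with exponent
\[
\Psi(\xi)=\sum_{i=1}^D\sum_{j\ge1}j^{-2}\,2^{m_i(j)}\bigl(1-\cos(2\pi2^{-j}\xi_i)\bigr).
\]
Its $i$-th coordinate makes jumps $\pm2\pi2^{-j}$ at total rate
$j^{-2}2^{m_i(j)}$. This defines a L\'evy measure because $m_i(j)\le2j$. Since
$m_i(\lfloor y\rfloor)\ge m_i(y)-2$, the Blumenthal--Getoor index of the
process is
\begin{equation}\label{beta dyadic}
\beta=\max_{i}\ \limsup_{y\to\infty}\frac{m_i(y)}y .
\end{equation}
For $s,x\ge0$ put
\[
P(s,x):=\sum_{i=1}^D\vol\{y\in[0,x]:m_i(y)>s\},\qquad
F(x):=\inf_{s\ge0}\bigl(s+P(s,x)\bigr).
\]

\begin{prop}\label{dyadic}
The dyadic process $X$ satisfies $u_X(x)=F(x)+O(\log x)$ as $x\to\infty$.
\end{prop}

\begin{proof}
The function $F$ is $D$-Lipschitz, so by \eqref{lipschitz} we may take $x=n$ to
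be a positive integer. Let
\[
J_i(s):=\{1\le j\le n:m_i(j)>s\},\qquad N(s):=\sum_i\#J_i(s),
\]
and $F^*:=\inf_{s\ge0}(s+N(s))$. If $m_i(j)>s+2$, then $m_i>s$ on $[j-1,j]$.
If $m_i(y)>s+2$, then $m_i(\lfloor y\rfloor)>s$, and in particular
$\lfloor y\rfloor\ge1$. Hence $N(s+2)\le P(s,n)$ and $P(s+2,n)\le N(s)$, so that
$|F^*-F(n)|\le2$.

Write $t=\sum_{k\in\mathbb Z}\varepsilon_k(t)2^{k-1}$ for the binary expansion
of $t\ge0$. The fractional part of $2^{-j}t$ has binary digits
$\varepsilon_j(t),\varepsilon_{j-1}(t),\dots$. If $t$ is uniform in $[0,2^n)$,
the digits $\varepsilon_k(t)$ with $k\le n$ are independent fair bits. We also
use that $8\|t\|^2\le1-\cos2\pi t\le2\pi^2\|t\|^2$.

\emph{Upper bound for $u_X$.} Fix $s\ge0$. Let $G$ be the set of
$\xi\in[0,2^n)^D$ such that $\varepsilon_k(\xi_i)=0$ for all $i$ and all
$k\in J_i(s)$. Then $\vol(G)=2^{Dn-N(s)}$. Let $\xi\in G$. Given $i$ and
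$j\ge1$, let $k$ be the largest integer in $[0,\min\{j,n\}]$ with
$m_i(k)\le s$, which exists because $m_i(0)=0$. The digits of $\xi_i$ with
index in $(k,j]$ vanish, so $\|2^{-j}\xi_i\|\le2^{k-j}$. Also
$m_i(j)\le s+2(j-k)$. Hence $2^{m_i(j)}\|2^{-j}\xi_i\|^2\le2^s$, and summing
over $i$ and $j$ gives $\Psi\le C2^s$ on $G$. Since $G\subset B(0,2^{n+1})$, we
get $W(2^{-n-1})\ge c2^{-s-N(s)}$. Therefore $u_X(n)\le F^*+C$.

\emph{Lower bound for $u_X$.} Fix $s\ge0$, and put $s'=s+1+2\log n$. If
$\Psi(\xi)\le2^s$ and $j\in J_i(s')$, then
\[
\|2^{-j}\xi_i\|^2\le\tfrac18\,j^2\,2^{s-m_i(j)}<\tfrac1{16},
\]
and so $\varepsilon_j(|\xi_i|)=\varepsilon_{j-1}(|\xi_i|)$. For different pairs
$(i,j)$ these are independent conditions, each of probability $1/2$. Thus
$V(2^s,2^{-n})\le2^{D-N(s')}$, and
\[
2^{-s}V(2^s,2^{-n})\le2^{D+1}n^2\,2^{-s'-N(s')}\le2^{D+1}n^2\,2^{-F^*}.
\]
Therefore $u_X(n)\ge F^*-2\log n-C$.
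\end{proof}

\subsection{Blocks}\label{sub blocks}

By Propositions~\ref{range} and~\ref{dyadic} and by \eqref{beta dyadic}, it
remains to choose rate functions with a suitable $F$ and with prescribed
growth. We build them one interval at a time.

\begin{defi}
A \emph{block} on $[a,a']\subset[0,\infty)$ consists of a non-decreasing,
$D$-Lipschitz function $u\ge0$ and of functions $m_i$, $1\le i\le D$, all
defined on $[a,a']$, with the following properties.
\begin{enumerate}
\item[(B1)] Each $m_i(y)-2y$ is non-increasing, $u(a)\le m_i\le u(a')$, and
$m_i=u$ at $a$ and at $a'$.
\item[(B2)] For every $x\in[a,a']$,
\[
\inf_{s\ge u(a)}\Bigl(s+\sum_{i=1}^D\vol\{y\in[a,x]:m_i(y)>s\}\Bigr)=u(x).
\]
\end{enumerate}
\end{defi}

\begin{lem}\label{gluing}
Let $0=t_0<t_1<\cdots$ tend to infinity. Suppose that functions $u$ and $m_i$
on $[0,\infty)$ form a block on every $[t_k,t_{k+1}]$, and that $u(0)=0$. Then
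the $m_i$ are rate functions, and $F=u$.
\end{lem}

\begin{proof}
The first claim follows from (B1). We have $F(0)=0$. Suppose that $F(a)=u(a)$
for $a=t_k$, and let $x\in[t_k,t_{k+1}]$. By (B1), $m_i\le u(a)$ on $[0,a]$ and
$m_i\ge u(a)$ on $[a,x]$. Thus the infimum of $s+P(s,x)$ over $s\ge u(a)$ is
$u(x)$, by (B2). For $0\le s<u(a)$ we have
\[
s+P(s,x)=s+P(s,a)+D(x-a)\ge u(a)+D(x-a)\ge u(x).
\]
Hence $F(x)=u(x)$, and the lemma follows by induction.
\end{proof}

Every non-decreasing, $D$-Lipschitz function $u\ge0$ on $[a,a']$ forms a block
with the choice $m_i=u$ for all $i$. Indeed, $s=u(x)$ gives the value $u(x)$ in
(B2), and for $u(a)\le s<u(x)$ the set $\{y\in[a,x]:u(y)>s\}$ has length at
least $(u(x)-s)/D$. We call such a block \emph{plain}.

The next lemma provides the blocks that raise $\beta$. For $g<1$, their
function $u$ follows exactly the ramp that appeared in the proof of
Proposition~\ref{lower bound}. For $g>1$, they do not change $u(y)/y$ at all.

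\begin{lem}\label{burst}
Let $a>0$, $g\in(0,D)\setminus\{1\}$ and $b\in(g,2)$. There is a block on some
interval $[a,a']$, which we call a \emph{burst}, such that
\[
u(a)=ga,\qquad u(a')=ga',\qquad \max_i\max_{y\in[a,a']}\frac{m_i(y)}y=b,
\]
and such that the following hold.
\begin{enumerate}
\item[(a)] If $g<1$, then $u(y)=\max\{gy,\Lambda_{1,v,1,x_0}(y)\}$, where
$v=\kappa(g,b)$ and $x_0=a(2-g)/(2-b)$.
\item[(b)] If $g>1$, then $u(y)=gy$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $x_1=vx_0/g$ and $a'=bx_0/g$. Since $g<v<b$, we have $a<x_0<x_1<a'$.
By \eqref{kappa forms}, $ga+(x_0-a)=vx_0$, so the function $u$ in the statement
is
\[
u(y)=\begin{cases}
ga+(y-a)&\text{if }y\in[a,x_0],\\
vx_0&\text{if }y\in[x_0,x_1],\\
gy&\text{if }y\in[x_1,a'].
\end{cases}
\]
Let $f(y)=\min\{ga+2(y-a),\,bx_0\}$. By the choice of $x_0$, this function has
slope $2$ on $[a,x_0]$ and equals $bx_0$ on $[x_0,a']$. Let $\ell=2u-f$. Then
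$\ell=ga$ on $[a,x_1]$, and $\ell$ has slope $2g<2$ on $[x_1,a']$, with
$\ell(a')=bx_0=ga'$. In particular $\ell\le f$. Define
\[
m_1=f\ \text{ on }[a,x_0],\qquad m_1=\ell\ \text{ on }(x_0,a'],
\]
and, if $D=2$, let $m_2=\ell$. Then (B1) holds. Moreover
$m_i(y)\le f(y)\le by$, and $m_1(x_0)=bx_0$.

To check (B2), let $x\in[a,a']$ and $s\ge ga$. The set of
$y\in[a,\min\{x,x_0\}]$ with $m_1(y)>s$ has length $(f(x)-s)^+/2$. If
$s\ge\ell(x)$, nothing else contributes to the sum in (B2). The function
$s+(f(x)-s)^+/2$ is increasing in $s$, and at $s=\ell(x)$ it equals
$(\ell(x)+f(x))/2=u(x)$. If $s<\ell(x)$, then the set of $y\in(x_0,x]$ with
$m_1(y)>s$ has length at least $(\ell(x)-s)/2$, because $\ell$ is
$2$-Lipschitz and $\ell(x_0)=ga\le s$. The expression in (B2) is then at least
\[
s+\frac{f(x)-s}2+\frac{\ell(x)-s}2=u(x).
\]

(b) Here $D=2$ and $1<g<b<2$, so that
\[
\frac12<\frac1b<\frac1g<\frac{3-g}2<1 .
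\]
We describe the inverses $y_1,y_2$ of $m_1,m_2$. Let $y_1(ga)=a$. Let $y_1(s)$
increase with slope $1/2$ until $y_1(s)=s/b$, and then with slope $(3-g)/2$
until $y_1(s)=s/g$ again. Call the last value of $y_1$ reached in this way
$a'$. Thus $s/b\le y_1(s)\le s/g$ on $[ga,ga']$. Put
\[
y_2(s):=\frac{s-y_1(s)}{g-1}\ \ge\ \frac sg\ \ge\ y_1(s).
\]
The two slopes of $y_2$ are $1/(2(g-1))>1/2$ and $1/2$. Both $y_1$ and $y_2$
are increasing bijections from $[ga,ga']$ onto $[a,a']$, with slopes at least
$1/2$. Hence their inverses $m_1$ and $m_2$ satisfy (B1) with $u(y)=gy$.
Moreover $m_2(y)\le m_1(y)\le by$, and $m_1(y)=by$ at one point.

In (B2) it suffices to consider $s\in[ga,ga']$, where the expression equals
\[
s+(x-y_1(s))^++(x-y_2(s))^+ .
\]
Let $s^*=m_2(x)$. For $s<s^*$ this function has slope $1-y_1'-y_2'\le0$, and
for $s>s^*$ it has slope at least $1-y_1'\ge0$. Its minimum is therefore
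\[
s^*-y_1(s^*)+x=(g-1)y_2(s^*)+x=gx=u(x).\qedhere
\]
\end{proof}

\subsection{Prescribing the dimensions and the Blumenthal--Getoor index}\label{sub main}

\begin{theo}\label{main}
Let $d\ge1$, $D=\min\{d,2\}$, $\beta\in[0,2]$ and $h:[0,1]\to\R$. There is a
L\'evy process in $\R^d$ with Blumenthal--Getoor index $\beta$ such that, almost
surely, $\uda\Ran=h(\theta)$ for all $\theta\in[0,1]$, if and only if the
following conditions hold.
\begin{enumerate}
\item[(i)] $h\in\mathcal H_D$.
\item[(ii)] $h(1)\le\beta$.
\item[(iii)] If $h(0)<1$, then
$h(\theta)\ge\varphi_{\kappa(h(0),\beta)}(\theta)$ for all $\theta\in(0,1]$.
\end{enumerate}
The process can be chosen to be symmetric.
\end{theo}

The construction proceeds in stages. Each stage contains a ramp, which produces
the value of $h$ at one point, and a burst, which produces the value of
$\beta$. The monotonicity of $Q_h$ ensures that the ramp does not make the
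dimension too large at any other point. Condition (iii) ensures the same for
the burst.

\begin{proof}
Necessity follows from Proposition~\ref{range}, Lemma~\ref{in class} and
Proposition~\ref{lower bound}. Assume now (i)--(iii), and write $\gamma=h(0)$.
Since $\R^D$ embeds isometrically in $\R^d$, we may assume that $d=D$.

\emph{Step 1. Parameters.} Choose $g_n\in(0,D)$ with $g_n\to\gamma$, such that
$g_n<1$ for all $n$ if $\gamma\le1$, and $g_n>1$ for all $n$ if $\gamma>1$.
Since $\gamma\le\beta\le2$, we can choose $b_n\in(g_n,2)$ with $b_n\to\beta$.
Let $(\tau_n)$ be a sequence in $\mathbb Q\cap(0,1)$ which takes each value in
this set infinitely often, and put
\[
v_n:=\max\bigl\{g_n,\ \min\{h(\tau_n),\,D-1/n\}\bigr\}\in[g_n,D).
\]

\emph{Step 2. The process.} Start with the plain block $u(y)=g_1y$ on $[0,1]$,
and put $a_1=1$. Suppose that $u$ and the $m_i$ are defined on $[0,a_n]$, with
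$u(a_n)=g_na_n$. Stage $n$ consists of three consecutive blocks.
\begin{enumerate}
\item[(S1)] Let $x_n=a_n(D-g_n)/(D-v_n)$. Take the plain block
$u=\Lambda_{D,v_n,\tau_n,x_n}$ on $[a_n,\,v_nx_n/(g_n\tau_n)]$. By
Lemma~\ref{ramp}, $u(y)\ge g_ny$ on this interval. Equality holds at both
endpoints, and $u(y)=v_ny$ on $[x_n,x_n/\tau_n]$.
\item[(S2)] Add the burst of Lemma~\ref{burst} with $g=g_n$ and $b=b_n$.
\item[(S3)] Add a plain block on which $u(y)/y$ moves monotonically from $g_n$
to $g_{n+1}$. We give $u$ slope $0$ if $g_{n+1}<g_n$ and slope $D$ if
$g_{n+1}>g_n$, and we omit the block if $g_{n+1}=g_n$.
\end{enumerate}
Let $a_{n+1}$ be the right endpoint of the last block. Then
$a_{n+1}\ge a_n/\tau_n$, so $a_n\to\infty$. Let $X$ be the dyadic process with
the resulting rate functions. By Lemma~\ref{gluing} and
Proposition~\ref{dyadic}, $h_X=h_u$.

\emph{Step 3. The bound $h_u\ge h$.} Throughout stage $n$ we have
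$u(y)/y\ge\min\{g_n,g_{n+1}\}$, and $u(a_n)/a_n=g_n$. Hence $h_u(0)=\gamma$.
Let $\theta\in\mathbb Q\cap(0,1)$. Along the indices with $\tau_n=\theta$ we
have $v_n\to h(\theta)$, and $u(y)/y=v_n$ on $[x_n,x_n/\theta]$. Thus
$h_u(\theta)\ge h(\theta)$. Since $h_u$ is non-decreasing and $h$ is continuous
on $(0,1]$, this inequality extends to all $\theta\in(0,1]$.

\emph{Step 4. The bound $h_u\le h$.} Fix $\theta\in(0,1]$ and $w>h(\theta)$.
Suppose that there are arbitrarily large $x$ such that $u(y)>wy$ on the window
$[x,x/\theta]$. Since $w>\gamma$, we have $g_n<w$ for all large $n$. So, for
large $x$, such a window contains no endpoint of a block. It does not meet a
block of type (S3), nor a burst with $g_n>1$. Two cases remain.

Suppose that the window lies in the block (S1) of stage $n$. Then $w<v_n$. In
particular $v_n>g_n$, so $v_n\le h(\tau_n)$. Thus $h(\theta)<h(\tau_n)$, which
forces $\theta<\tau_n$. By Lemma~\ref{ramp}, the window is contained in an
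interval $[z,z/\theta']$, where $\theta'$ satisfies \eqref{ramp relation} with
$L=D$, $v=v_n$ and $\tau=\tau_n$. Hence $\theta'\le\theta$, and
\[
Q_h(\theta)<\frac{w}{\theta(D-w)}\le\frac{w}{\theta'(D-w)}
=\frac{v_n}{\tau_n(D-v_n)}\le Q_h(\tau_n).
\]
This contradicts (i).

Suppose that the window lies in the burst of stage $n$, and that $g_n<1$, so
that $\gamma\le1$. Lemmas~\ref{burst}(a) and~\ref{ramp} give
$w\le\varphi_{\kappa(g_n,b_n)}(\theta)$. If $\gamma=1$, this is impossible
because $w>1$. If $\gamma<1$, then the right side converges to
$\varphi_{\kappa(\gamma,\beta)}(\theta)$, which is at most $h(\theta)<w$ by
(iii). So this case cannot occur for large $n$ either.

Therefore $h_u(\theta)\le w$. We conclude that $h_X=h_u=h$, and
Proposition~\ref{range} shows that the range has the required dimensions.

\emph{Step 5. The index.} On the plain blocks $m_i=u$, and
$\limsup_{y\to\infty}u(y)/y=h(1)\le\beta$ by (ii). On the burst of stage $n$,
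the largest value of $m_i(y)/y$ is $b_n$, and $b_n\to\beta$. By
\eqref{beta dyadic}, the Blumenthal--Getoor index of $X$ is $\beta$.
\end{proof}

We can now solve the problem of Pruitt and Taylor.

\begin{cor}\label{triples}
Let $d\ge1$. There is a L\'evy process in $\R^d$ with indices
$(\gamma,\gamma',\beta)$ if and only if
\[
0\le\gamma\le\gamma'\le\min\{\beta,d\},\qquad\beta\le2,\qquad
(2-\gamma)(\gamma'-\gamma)\ge(1-\gamma)(\beta-\gamma).
\]
Every such triple is attained by a symmetric process.
\end{cor}

\begin{proof}
Assume the first two conditions. Then the third holds automatically if
$\gamma\ge1$. By \eqref{kappa forms}, it is equivalent to
$\gamma'\ge\kappa(\gamma,\beta)$ if $\gamma<1$. Necessity thus follows from
\eqref{endpoints}, Lemma~\ref{in class} and Proposition~\ref{lower bound} with
$\theta=1$.

Conversely, given such a triple, let $h(0)=\gamma$ and $h(\theta)=\gamma'$ for
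$\theta\in(0,1]$. This function satisfies (i) and (ii). It also satisfies
(iii), because $\varphi_\kappa\le\kappa$. Theorem~\ref{main},
Proposition~\ref{range} and \eqref{endpoints} give the required process.
\end{proof}

\begin{cor}\label{sojourn}
Let $f:[0,\infty)\to\R$. There is a L\'evy process in $\R^d$ with
$-\log T(2^{-x})=f(x)+o(x)$ if and only if $f(x)=u(x)+o(x)$ for some
non-decreasing, $\min\{d,2\}$-Lipschitz function $u$.
\end{cor}

\begin{proof}
Given $X$, the function $u(x)=\inf_{y\ge0}\bigl(u_X(y)+D(x-y)^+\bigr)$ is
non-decreasing and $D$-Lipschitz. By \eqref{lipschitz}, it differs from $u_X$
by a bounded amount. Necessity then follows from Proposition~\ref{fourier}.
Conversely, given $u$, we may assume that $u(0)=0$ and take $m_i=u$ for all
$i$. All blocks are then plain, and we conclude by Lemma~\ref{gluing} and
Propositions~\ref{dyadic} and~\ref{fourier}.
\end{proof}

\begin{rmk}
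If the bursts are omitted from the proof of Theorem~\ref{main}, condition (iii)
is not used, and we obtain a process with $h_X=h$ and $\beta=h(1)$. Hence the
upper intermediate dimension functions of ranges of L\'evy processes in $\R^d$
are exactly the elements of $\mathcal H_D$.

For $d=1$, condition (iii) follows from its special case $\theta=1$, by the
monotonicity of $Q_h$; compare~\cite[Proposition 4.8]{Ang}. For $d\ge2$ it does
not. For instance, $h(\theta)=2\theta/(3+\theta)$ belongs to $\mathcal H_2$,
and $(h(0),h(1),1)=(0,1/2,1)$ is an attainable triple. However,
$h(\theta)<\theta/(1+\theta)=\varphi_{1/2}(\theta)$ on $(0,1)$, so no process
with $\beta=1$ has this dimension function.
\end{rmk}

\begin{rmk}\label{rmk all}
The results extend to all L\'evy processes if one sets $\beta=2$ when there is
a Gaussian part, and $\beta=1$ when the process has bounded variation and
non-zero drift. Indeed, \eqref{growth} holds with these values, so only
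condition (iii) has to be checked. In both cases there is a unit vector $e$
with $|\Psi(te)|\ge c|t|$ for large $|t|$. The projection $\langle X,e\rangle$
then satisfies $W(r)\le Cr$. Its sojourn times dominate those of $X$, so
Proposition~\ref{fourier} gives $\gamma\ge1$, and (iii) is void.

The examples for $d\ge3$ lie in a plane. They can be made genuinely
$d$-dimensional by adding an independent symmetric compound Poisson process.
This changes $\Psi$ by a bounded amount, so it changes neither $\beta$ nor
$h_X$.
\end{rmk}

\section*{Further Work}

The index $\beta$ describes the upper growth of the exponent $\Psi$. Blumenthal
and Getoor~\cite{BG} also introduced lower indices $\beta''\le\beta'\le\beta$,
which we have not tried to control. Proposition~\ref{slab} restricts the
sojourn times at every scale, so further relations can be expected once the
lower growth of $\Psi$ is prescribed.

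\begin{question}
Which tuples $(\beta'',\beta',\gamma,\gamma',\beta)$ are attained by L\'evy
processes in $\R^d$?
\end{question}

\end{document}
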